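\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,mathtools,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{Colored multiple zeta values and period polynomials in every weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modular forms of weight two can make the Deligne--Goncharov bound for colored double zeta values too large. We study their effect in all weights, for every large level $N$. We obtain a new dimension bound in terms of Jordan's totients, and show that the Deligne--Goncharov bound is too large by an exponential factor when $\varphi(N)/N\geq0.79$. For families such as $N=\ell^{a}$ and $N=\ell q$, with $\ell\geq5$ a fixed prime, we count the relations forced by these modular forms. In every weight $n\geq3$ there are such relations that do not follow from the ones forced in lower weights.
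\end{abstract}

\maketitle

\section{Introduction}

Gangl, Kaneko and Zagier \cite{GKZ} attached linear relations among double zeta values to even period polynomials, and Hirose \cite{H1} extended their theorem to colored double zeta values of level $N$. The same period polynomials obstruct the faithfulness of the motivic Galois action on the fundamental group of $\mathbb{G}_{m}-\mu_{N}$. Goncharov \cite{G1,G2} discovered this and computed the effect in depths two and three. Here we study the effect in arbitrary weight and depth, for general large level. We begin with the known dimension bound and an example, and then state the theorems.

\subsection{The bound of Deligne and Goncharov}\label{subsec:DG}

For $N\geq3$, let $\mathcal{Z}_{w}(N)$ be the $\Q$-span of the convergent colored multiple zeta values
\[
\sum_{0<m_{1}<\cdots<m_{d}}\frac{z_{1}^{m_{1}}\cdots z_{d}^{m_{d}}}{m_{1}^{k_{1}}\cdots m_{d}^{k_{d}}}\qquad(z_{i}^{N}=1,\ k_{1}+\cdots+k_{d}=w).
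\]
Let $\nu=\nu(N)$ be the number of prime factors of $N$. Deligne and Goncharov \cite[5.25]{DG} proved that $\dim\mathcal{Z}_{w}(N)\leq D_{w}(N)$, where
\[
\sum_{w}D_{w}(N)t^{w}=\frac{1}{1-(\varphi(N)/2+\nu)t+(\nu-1)t^{2}}.
\]
Thus $D_{w}(N)\geq(\varphi(N)/2)^{w}$, and the difference is $o(N^{w})$ for fixed $w$. For the motivic values, the bound is attained when $N$ is a power of $2$ or $3$ \cite{D,H2}. It is not attained when $N\geq5$ is prime \cite{G2}; see also \cite{Zh}.

We need the following facts from \cite[\S5]{DG}. On the free Lie algebra generated by $e$ and $y_{a}$ ($a\in\Z/N\Z$), the Ihara bracket is
\[
\{\psi,\psi'\}=[\psi,\psi']+D_{\psi}\psi'-D_{\psi'}\psi.
\]
Here $D_{\psi}$ is the derivation with $D_{\psi}e=0$ and $D_{\psi}y_{a}=[y_{a},\tau_{a}\psi]$, and $\tau_{a}$ adds $a$ to all subscripts. The image of the motivic Lie algebra is a subalgebra $\g_{N}=\bigoplus_{n}\g_{N,n}$ for this bracket, graded by weight.
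\begin{enumerate}
\item[(a)] We have $\dim\mathcal{Z}_{w}(N)\leq\sum_{j\leq w}\dim U(\g_{N})_{j}$. (The proof of \cite[5.24, 5.25]{DG} uses the motivic Galois group only through its image.)
\item[(b)] $\g_{N}$ is generated by $\g_{N,1}$ and at most $\varphi(N)/2$ elements of each weight $\geq2$.
\item[(c)] $\g_{N,1}=\{\sum_{a}f(a)y_{a}:f\in L_{N}\}$. Here $L_{N}$ consists of the functions given by $f(0)=0$ and $f(a)=\lambda(1-\zeta_{N}^{a})$ for $a\neq0$, where $\lambda:\Q(\zeta_{N})^{\times}\to\Q$ is a homomorphism. Its dimension is $\varphi(N)/2+\nu-1$.
\end{enumerate}

\subsection{An example of the main theorems: the level $5q$}\label{subsec:ex}

Let $N=5q$, where $q$ is a large prime. Then
\[
D_{2}(N)\sim\frac{4}{25}N^{2},\qquad D_{3}(N)\sim\frac{8}{125}N^{3},\qquad D_{w}(N)\geq\bigl((0.4-o(1))N\bigr)^{w}.
\]
In weight two the modular forms have no effect on the leading term: we will see that $\dim U(\g_{N})_{2}\sim D_{2}(N)$. Nevertheless, the same modular forms of weight two give
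\[
\dim\mathcal{Z}_{3}(N)\leq\Bigl(\frac{95}{96}+o(1)\Bigr)D_{3}(N),\qquad\dim\mathcal{Z}_{w}(N)\leq C\cdot(0.395N)^{w}\quad(w\geq0),
\]
with an absolute constant $C$.

\subsection{The algebra defined by period polynomials}

Let $X$ be $\Z/N\Z$ or the affine line $\mathbb{A}^{1}$. Let $\F(X^{n})$ be the space of $\Q$-valued functions on $X^{n}$ in the first case, and $\Q[x_{1},\dots,x_{n}]$ in the second. Let $V_{X}\subset\F(X)$ be the space of even elements, and $\Lambda_{X}\subset V_{X}\otimes V_{X}$ the space of antisymmetric tensors. Writing $z=-x-y$, put
\[
(\partial P)(x,y)=P(x,y)+P(y,z)+P(z,x),\qquad W_{X}=\{P\in\Lambda_{X}:\partial P=0\}.
\]
Then $W_{\mathbb{A}^{1}}$ is the space of even period polynomials for ${\rm SL}(2,\Z)$ of all weights. In the notation of \cite{H1}, $W_{\Z/N\Z}$ is the sum over $d\mid N$ of the weight two spaces $W_{0}^{\Gamma_{1}(d),+}$.

Let $\q_{X}$ be the Lie algebra with generators $V_{X}$ in weight one and relations $W_{X}$. Its enveloping algebra is
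\[
A_{X}=\bigoplus_{n}A_{X,n}=T(V_{X})/(W_{X}).
\]
For $X=\Z/N\Z$ we use the subscript $N$. The map $f\mapsto\sum f(a)y_{a}$ extends to a homomorphism from $\q_{N}$ to the Ihara Lie algebra (Lemma \ref{lem:ihara}). Put
\[
\alpha=\frac{3+\sqrt{3}}{12}=0.3943\ldots,\qquad\beta=\frac{3-\sqrt{3}}{12},\qquad E(t)=(1-\alpha t)(1-\beta t)=1-\frac{t}{2}+\frac{t^{2}}{24}.
\]

\begin{thm}\label{thm:A}
Write $1/E(t)=\sum c_{n}t^{n}$. For each $n$, we have $\dim A_{N,n}=(c_{n}+o(1))N^{n}$ as $N\to\infty$.
\end{thm}

This says that, to leading order, $A_{N}$ is Koszul of global dimension two. In level one, the corresponding exact statement is a part of Brown's homological form of the Broadhurst--Kreimer conjecture \cite{B,EL}.

\subsection{Main theorems}

Let $J_{n}(N)=N^{n}\prod_{p\mid N}(1-p^{-n})$ be Jordan's totient.

\begin{thm}\label{thm:bound}
Let $N\to\infty$ through all integers.
\begin{enumerate}
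\item For each $n\geq1$, we have $\dim\g_{N,n}\leq\frac{\alpha^{n}+\beta^{n}}{n}J_{n}(N)+o(N^{n})$.
\item For each $w\geq1$, we have $\dim\mathcal{Z}_{w}(N)\leq B_{w}(N)+o(N^{w})$, where
\[
\sum_{w}B_{w}(N)t^{w}=\prod_{d\mid N}\Bigl(1-\frac{dt}{2}+\frac{d^{2}t^{2}}{24}\Bigr)^{-\mu(N/d)}.
\]
\item For each $\varepsilon>0$ there are $C$ and $N_{0}$ such that $\dim\mathcal{Z}_{w}(N)\leq C((\alpha+\varepsilon)N)^{w}$ for all $N\geq N_{0}$ and all $w$.
\end{enumerate}
\end{thm}

Since $2\alpha=0.7886\ldots$, part (3) improves the bound of Deligne and Goncharov exponentially in $w$ for all large $N$ with $\varphi(N)/N\geq0.79$.

The space $L_{N}$ is smaller than $V_{N}$, because cyclotomic units satisfy the distribution relations. We call
\[
I_{N}=\ker\bigl(T(L_{N})\to A_{N}\bigr)
\]
the ideal of \emph{modular relations}. Its elements are the relations in $U(\g_{N})$ that follow from period polynomials of weight two. Although $A_{N}$ is quadratic, $I_{N}$ need not be generated in bounded weight. Let $\rho_{n}(N)$ be the number of elements of weight $n$ in a minimal homogeneous generating set of $I_{N}$.

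\begin{thm}\label{thm:rel}
Fix a prime $\ell\geq5$, and let $N\to\infty$ through multiples of $\ell$ in such a way that $\varphi(N)/N\to1-1/\ell$. Then $\rho_{n}(N)=(\rho_{n}+o(1))N^{n}$, where
\[
\sum_{n\geq2}\rho_{n}t^{n}=\frac{\ell-1}{48\ell^{3}}\cdot\frac{2\ell(\ell-5)t^{2}+t^{3}}{E(t/\ell)}.
\]
In particular, $\rho_{n}>0$ for every $n\geq3$.
\end{thm}

These theorems fall short of determining $\g_{N}$. We do not prove that the modular relations account for all relations to leading order. So Theorem \ref{thm:bound} is only an upper bound, and the minimality in Theorem \ref{thm:rel} refers to the ideal $I_{N}$. For prime $N$ and $n\leq3$, Goncharov's computations \cite{G2} show that Theorem \ref{thm:bound} (1) is an equality.

The proof goes through level one. Period polynomials of large degree concentrate on one third of the unit torus, which lets us compare $A_{\mathbb{A}^{1}}$ with a partially commutative algebra. The counting there combines a trace argument of Szeg\H{o} type with the recursion of Cartier and Foata \cite{CF}. We then pass from large degree to large level by means of an Iwasawa algebra and L\"uck's approximation argument \cite{L}. Iwasawa algebras were used to bound multiplicities of automorphic forms in \cite{CE} for growing level, and in \cite{M,Fu} for growing weight.

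\section{Proof of the main theorems}

We also use the space
\[
T_{X}=\{G\in\F(X^{2}):G(x,y)=G(-x,-y)=-G(y,x)=G(y,z)\},
\]
which contains $\partial\Lambda_{X}$.

\subsection{Period polynomials of large degree}

In this subsection $X=\mathbb{A}^{1}$, and we omit the subscript. Put $u_{i}=x_{i}^{2}$, and count degrees so that $\deg u_{i}=1$. The parts of degree $m$ satisfy $\dim\Lambda_{m}=m/2+O(1)$ and $\dim T_{m}=m/3+O(1)$. For the latter, note that $T$ consists of the alternating polynomials of even degree on the plane $x+y+z=0$. Hence
\begin{equation}
\dim W_{m}\geq m/6-O(1).\label{eq:lower}
\end{equation}

Extend scalars to $\mathbb{C}$, and regard $V^{\otimes n}=\mathbb{C}[u_{1},\dots,u_{n}]$ as a subspace of $L^{2}(\T^{n})$. Here $\T$ is the unit circle with its invariant probability measure. Call two points of $\T$ \emph{far} if the angle between them exceeds $2\pi/3$. The set $\Omega\subset\T^{2}$ of far pairs has measure $1/3$, and no three points are pairwise far.

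Let $\pi$ be the orthogonal projection of $L^{2}(\T^{2})$ onto the closure of $W$. Let $\pi'$ be the orthogonal projection onto the antisymmetric functions supported on $\Omega$.

\begin{lem}\label{lem:conc}
We have $\dim W_{m}=m/6+o(m)$ and $\sum_{a+b=m}\|(\pi-\pi')u_{1}^{a}u_{2}^{b}\|^{2}=o(m)$.
\end{lem}

\begin{proof}
Put $\varepsilon_{m}=\sum_{P}\int_{\T^{2}\setminus\Omega}|P|^{2}$, where $P$ runs over an orthonormal basis of $W_{m}$. This is independent of the basis. We first show that $\varepsilon_{m}=o(m)$.

For $\eta>0$, let $\Omega_{\eta}$ be the set of $(x^{2},y^{2})$ with $|x|=|y|=1$ and $|x+y|\leq1-\eta$. As $\eta\to0$, these sets exhaust $\T^{2}\setminus\Omega$ up to a null set. Put $j=\lfloor\sqrt{m}\rfloor$. By antisymmetry, the elements of $W_{m}$ divisible by $(u_{1}u_{2})^{j}$ form a subspace of codimension at most $j$. Let $P$ be a unit vector in this subspace. Then $|P|\leq\sqrt{m+1}$ on the torus, so on $\Omega_{\eta}$ the Schwarz lemma gives
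\[
|P(x,y)|=|P(y,z)+P(z,x)|\leq2\sqrt{m+1}\,(1-\eta)^{2j}.
\]
Also, $\sum_{P}|P|^{2}\leq m+1$ at every point of the torus. Choosing the basis to be adapted to the subspace, we get
\[
\varepsilon_{m}\leq j+4(m+1)^{2}(1-\eta)^{4j}+(m+1)\operatorname{vol}\bigl(\T^{2}\setminus(\Omega\cup\Omega_{\eta})\bigr).
\]
Since $\eta$ is arbitrary, $\varepsilon_{m}=o(m)$.

The Fourier coefficients of the indicator function of an arc tend to zero. Thus
\[
\sum_{a+b=m}\|\pi'u_{1}^{a}u_{2}^{b}\|^{2}=\frac{1}{2}\sum_{a+b=m}\Bigl(\frac{1}{3}-\int_{\Omega}(u_{2}/u_{1})^{a-b}\Bigr)=\frac{m}{6}+o(m).
\]
The corresponding sum for $\pi$ is $\dim W_{m}$. The sum of the cross terms $\langle\pi u_{1}^{a}u_{2}^{b},\pi'u_{1}^{a}u_{2}^{b}\rangle$ is $\sum_{P}\|\pi'P\|^{2}=\dim W_{m}-\varepsilon_{m}$. Therefore
\[
0\leq\sum_{a+b=m}\|(\pi-\pi')u_{1}^{a}u_{2}^{b}\|^{2}=\frac{m}{6}-\dim W_{m}+o(m),
\]
and both assertions follow from (\ref{eq:lower}).
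\end{proof}

We say that a graded space built from polynomials in $n$ variables has \emph{density} $a$ if its part of degree $\leq k$ has dimension $(a+o(1))k^{n}/n!$. Densities multiply under tensor products. The space $V$ has density $1$. By Lemma \ref{lem:conc}, $W$ has density $1/6$ and $T/\partial\Lambda$ has density $0$. Define $b_{n}$ by $\sum b_{n}t^{n}=1/(1-t+t^{2}/6)$.

\begin{prop}\label{prop:upper}
The part of $A_{n}$ of degree $\leq k$ has dimension at most $(b_{n}+o(1))k^{n}/n!$.
\end{prop}

\begin{proof}
For $1\leq p<n$, let $\pi_{p}$ and $\pi_{p}'$ denote $\pi$ and $\pi'$ acting on the variables $u_{p},u_{p+1}$. Let $H$ be the space of polynomials of degree $\leq k$. We must bound the dimension of $K=H\cap\bigcap_{p}\ker\pi_{p}$, the orthogonal complement of the relations.

Call two points of $\T^{n}$ equivalent if one is obtained from the other by repeatedly exchanging adjacent coordinates that are far. Let $[u]$ be the class of $u$. The orthogonal projection $\Pi$ onto $\bigcap_{p}\ker\pi_{p}'$ averages a function over each class. The operators $\Pi$ and $\pi_{p}'$ act separately on each orbit of the symmetric group, and only finitely many matrices occur. Hence $1-\Pi\leq C\sum_{p}\pi_{p}'$ for a constant $C=C(n)$. For $F\in K$ this gives
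\[
\|F\|^{2}\leq\|\Pi F\|^{2}+C\sum_{p}\|(\pi_{p}-\pi_{p}')F\|^{2}.
\]
Sum over an orthonormal basis of $K$, and enlarge the right side to a sum over an orthonormal basis of $H$. That sum can be computed with monomials, so Lemma \ref{lem:conc} gives
\[
\dim K\leq\sum_{|a|\leq k}\langle\Pi u^{a},u^{a}\rangle+o(k^{n}).
\]
Write $(\Pi F)(u)=\sum_{\sigma}\phi_{\sigma}(u)F(\sigma u)$, where $\sigma$ runs over permutations and the $\phi_{\sigma}$ are bounded. The contribution of $\sigma$ to $\langle\Pi u^{a},u^{a}\rangle$ is the Fourier coefficient of $\phi_{\sigma}$ at $a-\sigma^{-1}a$. These coefficients tend to zero at infinity, and for $\sigma\neq1$ each frequency arises from only $O(k^{n-1})$ exponents $a$. Thus
\[
\dim K\leq(b_{n}'+o(1))\frac{k^{n}}{n!},\qquad b_{n}'=\int_{\T^{n}}\frac{du}{\#[u]}.
\]

For a finite set $Z\subset\T$, let $h(Z)$ be the number of classes of orderings of $Z$. The mean of $h$ over random $n$-element sets is $n!\,b_{n}'$. The points that can stand first in a given class are pairwise far, so there are one or two of them. The classes in which $v$ can stand first correspond to the classes for $Z\setminus\{v\}$. For a far pair $\{v,v'\}$, those in which either point can stand first correspond to the classes for $Z\setminus\{v,v'\}$. Hence, as in \cite{CF},
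\[
h(Z)=\sum_{v}h(Z\setminus\{v\})-\sum_{\{v,v'\}\text{ far}}h(Z\setminus\{v,v'\}).
\]
Taking means gives $b_{n}'=b_{n-1}'-b_{n-2}'/6$. Since $b_{0}'=b_{1}'=1$, we have $b_{n}'=b_{n}$.
\end{proof}

\subsection{A complex over the group ring}\label{subsec:complex}

For either choice of $X$, let $C_{X}$ be the free differential graded algebra on $V_{X}$, $T_{X}$ and a copy $s\Lambda_{X}$ of $\Lambda_{X}$. These spaces have weights $1,2,2$ and homological degrees $0,0,1$. The differential is given by
\[
d(sP)=P-\partial P\ \in(V_{X}\otimes V_{X})\oplus T_{X}.
\]
Let $D_{X}$ be the subalgebra generated by $V_{X}$ and $sW_{X}$. Then $H_{0}(D_{X})=A_{X}$.

Choose decompositions $\Lambda_{X}=W_{X}\oplus\Lambda'$ and $T_{X}=\partial\Lambda'\oplus T'$. For $P\in\Lambda'$, replace the generator $\partial P$ by $P-\partial P$. This exhibits $C_{X}$ as the free product of $D_{X}$, the free algebra on $T'$, and the free algebra on an acyclic complex. Thus $H_{j}(C_{X})$ is the sum of $H_{j}(D_{X})$ and a space bounded by the span of the words containing a letter from $T'$.

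Let $\Gamma={\rm GL}(n,\Z)$ act on $\F(X^{n})$ by $(\gamma F)(x)=F(x\gamma)$. Each tensor product of weight $n$ of the spaces $V_{X},T_{X},s\Lambda_{X}$ is the image in $\F(X^{n})$ of an idempotent of $\Q[\Gamma]$, attached to a sign character of a finite subgroup. The differential is also given by elements of $\Q[\Gamma]$. All these elements are independent of $X$. So the weight $n$ part of $C_{X}$ is
\[
C_{X,n}=\mathbf{C}\otimes_{\Q[\Gamma]}\F(X^{n}),
\]
for one finite complex $\mathbf{C}$ of finitely generated projective right $\Q[\Gamma]$-modules. The complex $\partial:\Lambda_{X}\to T_{X}$ has the same form, with $n=2$.

\begin{prop}\label{prop:acyclic}
For $X=\mathbb{A}^{1}$ and $j>0$, the space $H_{j}(C_{X,n})$ has density $0$.
\end{prop}

\begin{proof}
Since $T'$ has density $0$, it suffices to treat $D_{n}=D_{X,n}$. We use induction on $n$. Splitting off the first letter gives a long exact sequence containing
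\[
V\otimes H_{j}(D_{n-1})\to H_{j}(D_{n})\to W\otimes H_{j-1}(D_{n-2}).
\]
This settles the case $j\geq2$. The Euler characteristic of $D_{n}$ has density $b_{n}$, so Proposition \ref{prop:upper} leaves density $0$ for $H_{1}(D_{n})$.
\end{proof}

\subsection{From large degree to large level}

The first lemma is L\"uck's argument \cite{L}.

\begin{lem}\label{lem:luck}
Let $M_{i}$ be integer matrices with $O(m_{i})$ columns and bounded operator norms. Assume that $\operatorname{tr}((M_{i}^{*}M_{i})^{p})/m_{i}$ converges for every $p\geq0$. Then $\rank(M_{i})/m_{i}$ converges, and its limit depends only on the limits of these traces.
\end{lem}

\begin{proof}
The eigenvalue counting measures $\mu_{i}$ of $M_{i}^{*}M_{i}$, divided by $m_{i}$, converge weakly to a measure $\mu$ determined by the traces. The product of the nonzero eigenvalues is a positive integer. Hence $\mu_{i}((0,\varepsilon))=O(1/|\log\varepsilon|)$ uniformly in $i$, and so $\mu_{i}((0,\infty))\to\mu((0,\infty))$.
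\end{proof}

Let $n\geq2$, and let $G$ be the closure of $\Gamma$ in ${\rm GL}(n,\Z_{3})$. Let $G_{i}\subset G$ be the congruence subgroup of level $3^{i}$, and put $R=\Z_{3}[[G]][1/3]$. This ring acts on the space $\mathcal{P}_{k}$ of polynomials of degree $\leq k$ in $\Q_{3}[x_{1},\dots,x_{n}]$.

\begin{lem}\label{lem:rank}
If $0\neq\lambda\in R$, there is $c>0$ such that $\lambda$ has rank at least $ck^{n}$ on $\mathcal{P}_{k}$ for all large $k$.
\end{lem}

\begin{proof}
We may assume that $\lambda\in\Z_{3}[[G]]$, and regard it as a measure on $G$. Let $\omega$ be a row vector whose entries form a basis of an extension of $\Q_{3}$ of degree $n$. Then $g\mapsto\omega g$ is injective. By the $p$-adic Weierstrass theorem \cite{K}, the functions $g\mapsto F(\omega g)$, with $F$ a polynomial, span a dense subspace of the continuous functions on $G$. Hence there are $F\in\Z_{3}[x_{1},\dots,x_{n}]$ and $r\geq1$ with $\lambda F\not\equiv0\bmod3^{r}$.

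Take $n$ algebraically independent invariants of ${\rm GL}(n,\mathbb{F}_{3})$ in $\mathbb{F}_{3}[x_{1},\dots,x_{n}]$. Lift them to $\Z_{3}$ and raise them to the power $3^{r-1}$. Every monomial $h$ in the resulting polynomials is $G$-invariant modulo $3^{r}$, so
\[
\lambda(hF)\equiv h\cdot\lambda F\pmod{3^{r}}.
\]
After division by the exact power of $3$ dividing $\lambda F$, the elements $\lambda(hF)$ are therefore linearly independent modulo $3$. For large $k$, at least $ck^{n}$ of the $hF$ lie in $\mathcal{P}_{k}$.
\end{proof}

\begin{prop}\label{prop:transfer}
Let $\mathbf{C}$ be a finite complex of finitely generated projective right $\Q[\Gamma]$-modules. If $\dim H_{j}(\mathbf{C}\otimes\mathcal{P}_{k})=o(k^{n})$, then $\dim H_{j}(\mathbf{C}\otimes\F((\Z/N\Z)^{n}))=o(N^{n})$.
\end{prop}

\begin{proof}
The ring $R$ is Noetherian, and its finitely generated modules $M$ have an additive rank. By Harris's theorem \cite[Theorem 2.1]{BLLS},
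\begin{equation}
\dim_{\Q_{3}}M_{G_{i}}=(\rank M+o(1))[G:G_{i}].\label{eq:harris}
\end{equation}
Moreover, $R$ is semiprime, since its semisimple quotients $\Q_{3}[G/G_{i}]$ separate its elements. By Goldie's theorem, it has a semisimple ring of fractions $Q$.

Suppose that $H_{j}(\mathbf{C}\otimes Q)\neq0$. By semisimplicity, there are a cycle $\xi$ and a $Q$-linear form $\eta$ vanishing on boundaries with $\eta(\xi)\neq0$. Clear denominators on the right of $\xi$ and on the left of $\eta$. Then both are defined over $R$, and $\lambda=\eta(\xi)$ is a nonzero element of $R$. The action of $\lambda$ on $\mathcal{P}_{k}$ is the composite
\[
\mathcal{P}_{k}\xrightarrow{\ \xi\ }H_{j}(\mathbf{C}\otimes\mathcal{P}_{k})\xrightarrow{\ \eta\ }\mathcal{P}_{k}.
\]
This contradicts Lemma \ref{lem:rank}.

Thus $H_{j}(\mathbf{C}\otimes R)$ is a quotient of a finite sum of modules $R/aR$ with $a$ not a zero divisor, and so it has rank $0$. Applying (\ref{eq:harris}) to the terms of $\mathbf{C}\otimes R$ and to the cokernels of its differentials, we obtain
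\[
\dim H_{j}(\mathbf{C}\otimes\Q[G/G_{i}])=o([G:G_{i}]).
\]
For each $\gamma\neq1$ in $\Gamma$, the proportion of points fixed by $\gamma$ tends to $0$, both on $G/G_{i}$ and on $(\Z/N\Z)^{n}$. By Lemma \ref{lem:luck}, any matrix over $\Q[\Gamma]$ has the same limiting normalized rank on these two sequences of permutation modules. The dimension of homology is a signed sum of such ranks, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We have $\dim V_{N}\sim N/2$, $\dim\Lambda_{N}\sim N^{2}/8$ and $\dim T_{N}\sim N^{2}/12$. By Lemma \ref{lem:conc} and Proposition \ref{prop:transfer}, $\dim T_{N}/\partial\Lambda_{N}=o(N^{2})$. Hence $\dim W_{N}\sim N^{2}/24$. By Propositions \ref{prop:acyclic} and \ref{prop:transfer}, $\dim H_{j}(D_{N,n})=o(N^{n})$ for $j>0$. So, up to $o(N^{n})$, the dimension of $A_{N,n}$ is the Euler characteristic of $D_{N,n}$. This is the coefficient of $t^{n}$ in $1/(1-t\dim V_{N}+t^{2}\dim W_{N})$.
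\end{proof}

Consider a family of graded Lie algebras whose weight $n$ parts have dimensions $d_{n}=O(N^{n})$. By the Poincar\'e--Birkhoff--Witt theorem, the weight $w$ part of the enveloping algebra has dimension
\begin{equation}
[t^{w}]\exp\Bigl(\sum_{n}d_{n}t^{n}\Bigr)+O(N^{w-1}).\label{eq:pbw}
\end{equation}
So Theorem \ref{thm:A} gives, by induction on $n$,
\begin{equation}
\dim\q_{N,n}=\Bigl(\frac{\alpha^{n}+\beta^{n}}{n}+o(1)\Bigr)N^{n}.\label{eq:q}
\end{equation}

\subsection{Distribution relations and the proof of Theorem \ref{thm:bound}}

The next lemma is the weight two case of the link with modular symbols found in \cite{G1,G2}.

\begin{lem}\label{lem:ihara}
The map $f\mapsto\sum_{a}f(a)y_{a}$ extends to a homomorphism from $\q_{N}$ to the Ihara Lie algebra. It is injective in weight two.
\end{lem}

\begin{proof}
Let $f,g\in V_{N}$ and $P=f\otimes g-g\otimes f$. The coefficient of $y_{a}y_{b}$ in $D_{f}g$ is $f(b-a)(g(a)-g(b))$. Hence its coefficient in $\{f,g\}$ is
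\[
P(a,b)+P(b-a,a)+P(b,b-a)=(\partial P)(a,-b).\qedhere
\]
\end{proof}

For a prime $\ell\mid N$, define $r_{\ell},s_{\ell}:V_{N}\to V_{N/\ell}$ and $i_{\ell}:V_{N/\ell}\to V_{N}$ by
\[
(r_{\ell}f)(a)=f(\ell a),\qquad(s_{\ell}f)(a)=\sum_{b\equiv a\bmod N/\ell}f(b),\qquad(i_{\ell}f)(a)=f(a\bmod N/\ell).
\]
Their tensor squares commute with $\partial$. So they extend to Lie algebra homomorphisms between $\q_{N}$ and $\q_{N/\ell}$, which we denote by the same letters. Maps attached to different primes commute. Put
\[
\mathfrak{k}_{N}=\{\psi\in\q_{N}:r_{\ell}\psi=s_{\ell}\psi\text{ for all primes }\ell\mid N\}.
\]
This is a Lie subalgebra.

\begin{lem}\label{lem:dist}
Each linear map $r_{\ell}-s_{\ell}:\q_{N,n}\to\q_{N/\ell,n}$ is surjective, and
\[
\dim\mathfrak{k}_{N,n}=\sum_{d\mid N}\mu(d)\dim\q_{N/d,n}.
\]
\end{lem}

\begin{proof}
In weight $n$ we have $(r_{\ell}-s_{\ell})i_{\ell}=r_{\ell}i_{\ell}-\ell^{n}$. The map $r_{\ell}i_{\ell}$ is induced by multiplication by $\ell$ on a finite group, so its eigenvalues are zero or roots of unity. Hence $(r_{\ell}-s_{\ell})i_{\ell}$ is invertible. By the commutation noted above, the same argument applies to the common kernel of $r_{p}-s_{p}$ for any set of primes $p\neq\ell$ dividing $N$. The formula follows by imposing the conditions one prime at a time.
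\end{proof}

Let $f\in L_{N}$ come from $\lambda$. The identity $\prod_{\xi^{\ell}=1}(1-\xi x)=1-x^{\ell}$ shows that $r_{\ell}f$ and $s_{\ell}f$ agree away from $0$. Their values at $0$ are $0$ and $\lambda(\ell)$. Thus
\begin{equation}
L_{N}^{0}=L_{N}\cap\mathfrak{k}_{N,1}\quad\text{has codimension at most }\nu(N)=o(N)\text{ in }L_{N}.\label{eq:L0}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
For $n=1$, part (1) follows from (c). Let $n\geq2$. By (b), (c) and (\ref{eq:L0}), the brackets of elements of $L_{N}^{0}$ span a subspace of codimension $o(N^{n})$ in $\g_{N,n}$. By Lemma \ref{lem:ihara}, this subspace lies in the image of $\mathfrak{k}_{N,n}$. Now insert (\ref{eq:q}) into Lemma \ref{lem:dist}. The errors add up to $o(N^{n})$ because $\sum d^{-n}$ converges. This proves (1).

Part (2) follows from (1), (a) and (\ref{eq:pbw}), since $J_{n}(N)=\sum_{d\mid N}\mu(N/d)d^{n}$.

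For (3), choose $\theta$ with $\alpha<\theta<\min(\alpha+\varepsilon,1)$, and then $m$ with $c_{m}<\theta^{m}$. By Theorem \ref{thm:A}, $\dim A_{N,m}\leq(\theta N)^{m}$ for large $N$. Since $A_{N}$ is generated in weight one, its dimensions are submultiplicative. Hence $\dim A_{N,n}\leq\theta^{-m}(\theta N)^{n}$ for all $n$.

Put $t=1/((\alpha+\varepsilon)N)$. Then $H=\sum_{n}t^{n}\dim A_{N,n}$ is bounded independently of $N$, and $S=\frac{\varphi(N)}{2}\sum_{n\geq2}t^{n}$ tends to $0$. By (b), $U(\g_{N})$ is spanned by the products $a_{0}\sigma_{1}a_{1}\cdots\sigma_{j}a_{j}$, where the $\sigma_{i}$ are generators of weight $\geq2$ and the $a_{i}$ lie in the subalgebra generated by $\g_{N,1}$. This subalgebra is a subquotient of $A_{N}$. So by (a),
\[
\sum_{w}t^{w}\dim\mathcal{Z}_{w}(N)\leq\frac{H}{(1-t)(1-HS)}
\]
for large $N$. The right side is bounded, which proves (3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:rel}}

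Fix a prime $\ell\geq5$, and let $N\to\infty$ through multiples of $\ell$. Write $X=\Z/N\Z$. We call a space of weight $n$ \emph{negligible} if its dimension is $o(N^{n})$. Define operators on $\F(X)$ by
\[
(\mathsf{m}f)(a)=f(\ell a),\qquad(\mathsf{h}f)(a)=\sum_{\ell b=\ell a}f(b).
\]
For $t\in\{0,1\}$, let $V(t)$ be the kernel of $\mathsf{m}-t\mathsf{h}$ on $V_{N}$. Thus $V(1)=\ker(r_{\ell}-s_{\ell})$, while $V(0)$ consists of the functions vanishing on $\ell X$. Both have dimension $\dim V_{N}-\dim V_{N/\ell}$. Let $\mathfrak{d}(t)\subset\q_{N}$ be the Lie subalgebra generated by $V(t)$.

We first bound $\mathfrak{d}(0)$ from below, and then deform it to $\mathfrak{d}(1)$.

\begin{lem}\label{lem:zero}
We have $\dim\mathfrak{d}(0)_{n}\geq\dim\q_{N,n}-\dim\q_{N/\ell,n}-o(N^{n})$.
\end{lem}

\begin{proof}
Let $T^{0}\subset T_{N}$ consist of the functions vanishing on $(\ell X)^{2}$. We claim that $\partial(\Lambda^{2}V(0))$ has codimension $o(N^{2})$ in $T^{0}$.

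Regard $G\in T^{0}$ as an alternating function of triples $(a,b,c)$ with sum $0$. If $G$ is orthogonal to $\partial(\Lambda^{2}V(0))$, then
\[
G(a,b,c)=-G(a,-b,b-a)\qquad(a,b\notin\ell X).
\]
Form the graph whose vertices are the triples outside $(\ell X)^{3}$, taken up to permutation and sign, and whose edges are these relations. It suffices to show that it has $o(N^{2})$ components.

Call a triple good if none of its entries lies in $\ell X$. Any other vertex is congruent to some $(a,-a,0)$ modulo $\ell$, and has a good neighbor congruent to $(a,a,-2a)$. For a good triple, the neighbor $(a,-b,b-a)$ is good unless $a\equiv b\bmod\ell$. Since $\ell\neq3$, this exception occurs for at most one of its three pairs of entries.

The moves $(a,b,c)\mapsto(a,-b,b-a)$ are those of the trivalent tree dual to the Farey triangulation. So from any vertex we can follow an infinite path in this tree without backtracking. For fixed $m$, the first $m$ triples on the path are distinct vertices, unless the starting pair is fixed by one of finitely many nontrivial elements of ${\rm GL}(2,\Z)$. The number of components is therefore at most $N^{2}/m+O_{m}(N)$, which proves the claim.

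The map $\partial$ embeds $\q_{N,2}$ in $T_{N}$ and sends $[V_{N},V(0)]$ into $T^{0}$. By the claim, $[V_{N},V(0)]$ lies in $\mathfrak{d}(0)_{2}$ up to a negligible space. By the Leibniz rule and induction on the weight, the ideal generated by $V(0)$ equals $\mathfrak{d}(0)$ up to a negligible space in each weight. Finally, extension by zero from $\ell X$ sends $W_{N/\ell}$ into $W_{N}$. So the quotient of $\q_{N}$ by this ideal is a quotient of $\q_{N/\ell}$.
\end{proof}

\begin{lem}\label{lem:deform}
We have $\dim U(\mathfrak{d}(1))_{n}\geq\dim U(\mathfrak{d}(0))_{n}-o(N^{n})$.
\end{lem}

\begin{proof}
The space $U(\mathfrak{d}(t))_{n}$ is the image of $V(t)^{\otimes n}$ in $A_{N,n}$. Consider the following linear equations in $F_{1},\dots,F_{n-1}\in\F(X^{n})$:
\[
F_{p}\in V_{N}^{\otimes(p-1)}\otimes W_{N}\otimes V_{N}^{\otimes(n-p-1)},\qquad(\mathsf{m}_{i}-t\mathsf{h}_{i})\sum_{p}F_{p}=0\quad(1\leq i\leq n).
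\]
Here the subscript $i$ indicates the variable acted on. The first set of equations is given by elements of $\Z[\Gamma]$. Let $M(t)$ be the matrix of the whole system. For $t\in\{0,1\}$, its nullity is the dimension of the kernel of $V(t)^{\otimes n}\to A_{N,n}$ plus a number independent of $t$. So we must show that $\rank M(1)\geq\rank M(0)-o(N^{n})$.

Put $r=\rank M(0)$ and fix $m\geq1$. Some $r\times r$ minor of $M(t)$ is a nonzero polynomial in $t$ of degree at most $r$. Its order of vanishing at $\xi$ is at least $r-\rank M(\xi)$. Let $M'$ be the integer matrix obtained by substituting the cyclic permutation matrix of size $m$ for $t$. It is unitarily equivalent to $\bigoplus_{\xi^{m}=1}M(\xi)$, and hence
\begin{equation}
\rank M'\geq(m-1)r.\label{eq:shift}
\end{equation}

For $|t|=1$, the trace of $(M(t)^{*}M(t))^{p}$ is a Laurent polynomial in $t$. The coefficient of $t^{j}$ is a bounded combination of traces of words in the $\mathsf{m}_{i}$, $\mathsf{m}_{i}^{*}$, $\mathsf{h}_{i}$ and elements of $\Gamma$. In each of these words, the number of letters $\mathsf{m}^{*}$ exceeds the number of letters $\mathsf{m}$ by $j$. Such a word has bounded entries. Its $(x,y)$ entry vanishes unless $\ell^{c}y=x(\ell^{c}g)$, where $c$ and $g\in{\rm GL}(n,\Z[1/\ell])$ depend only on the word, $\ell^{c}g$ is integral, and $|\det g|=\ell^{-j}$. If $j\neq0$, then $g\neq1$ and the trace of the word is $O(N^{n-1})$.

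Thus the traces for $M(1)$ divided by $N^{n}$ and those for $M'$ divided by $mN^{n}$ differ by $o(1)$. Apply Lemma \ref{lem:luck} along any subsequence on which these traces converge. With (\ref{eq:shift}), this gives $\rank M(1)\geq(1-1/m)r-o(N^{n})$. Since $m$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
Put $B=U(\mathfrak{d}(1))$. The homomorphisms $r_{\ell}$ and $s_{\ell}$ agree on $\mathfrak{d}(1)$. So Lemma \ref{lem:dist} gives $\dim\mathfrak{d}(1)_{n}\leq\dim\q_{N,n}-\dim\q_{N/\ell,n}$. Together with Lemmas \ref{lem:zero} and \ref{lem:deform}, (\ref{eq:pbw}) and (\ref{eq:q}), this gives
\begin{equation}
\sum_{n}\Bigl(\lim_{N}\frac{\dim B_{n}}{N^{n}}\Bigr)t^{n}=\frac{E(t/\ell)}{E(t)}.\label{eq:B}
\end{equation}

The presentation of $A_{N}$ gives an exact sequence of right modules
\[
0\to Y\to W_{N}\otimes A_{N}\to V_{N}\otimes A_{N}\to A_{N}\to\Q\to0.
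\]
Since $\dim W_{N}\sim N^{2}/24$, Theorem \ref{thm:A} shows that $Y$ is negligible in each weight. By the Poincar\'e--Birkhoff--Witt theorem, $A_{N}$ is free over $B$. So for $j\geq3$, the space $\Tor_{j}^{B}(\Q,\Q)$ embeds in $\Tor_{j-3}^{B}(Y,\Q)$. The bar complex shows that the latter is negligible in each weight.

The reciprocal of the Hilbert series of $B$ is the alternating sum of the Hilbert series of the $\Tor_{j}^{B}(\Q,\Q)$. Here $\Tor_{1}=V(1)$, and $\Tor_{2}$ counts the minimal generators of $\ker(T(V(1))\to B)$. By (\ref{eq:B}), the numbers of these generators, divided by $N^{n}$, tend to the coefficients of
\[
\frac{E(t)}{E(t/\ell)}-1+\frac{\ell-1}{2\ell}t=\frac{\ell-1}{48\ell^{3}}\cdot\frac{2\ell(\ell-5)t^{2}+t^{3}}{E(t/\ell)}.
\]

We now use the hypothesis $\varphi(N)/N\to1-1/\ell$. By (c) and (\ref{eq:L0}), $L_{N}^{0}$ has codimension $o(N)$ in both $L_{N}$ and $V(1)$. For $L\subset V_{N}$ and $I=\ker(T(L)\to A_{N})$, the number of minimal generators of weight $n$ is
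\[
\dim I_{n}-\dim(L\otimes I_{n-1}+I_{n-1}\otimes L).
\]
Both terms change by $o(N^{n})$ when $L$ is replaced by a subspace of codimension $o(N)$. This proves the formula for $\rho_{n}$. The last assertion holds because all coefficients of $1/E(t/\ell)$ are positive.
\end{proof}

\section{Examples}

For $n=1,2,3,4$, the constant $(\alpha^{n}+\beta^{n})/n$ is
\[
\frac{1}{2},\qquad\frac{1}{12},\qquad\frac{1}{48},\qquad\frac{7}{1152}.
\]
If the Galois action were faithful, we would have $\dim\g_{N,n}=(\varphi(N)/2)^{n}/n+o(N^{n})$. So Theorem \ref{thm:bound} (1) produces a kernel of order $N^{n}$ in weight $n$ whenever
\begin{equation}
(\alpha^{n}+\beta^{n})\prod_{p\mid N}(1-p^{-n})<2^{-n}\prod_{p\mid N}(1-p^{-1})^{n}\label{eq:crit}
\end{equation}
holds with a fixed margin.

\subsection{Levels divisible by $5$}

\begin{example}
Let $N\to\infty$ through arbitrary multiples of $5$. The proof of (\ref{eq:B}) did not use the hypothesis on $\varphi(N)/N$. For $\ell=5$, it shows that $V(1)^{\otimes2}\to A_{N,2}$ has negligible kernel. By (\ref{eq:L0}) and Lemma \ref{lem:ihara},
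\[
\dim U(\g_{N})_{2}=D_{2}(N)+o(N^{2}).
\]
\end{example}

\begin{example}
Let $N=5q$ with $q$ prime, or $N=5^{a}$. In weight three, the two sides of (\ref{eq:crit}) tend to $31/500$ and $32/500$, and $B_{3}(N)\sim19N^{3}/300$. With the previous example and Theorem \ref{thm:bound}, this proves the statements in Section \ref{subsec:ex}. Theorem \ref{thm:rel} gives
\[
\sum_{n}\rho_{n}t^{n}=\frac{t^{3}}{1500}+\frac{t^{4}}{15000}+\frac{t^{5}}{180000}+\cdots.
\]
\end{example}

\subsection{Levels with several small prime factors}

\begin{example}
Let $N=7\cdot13\cdot q$ with $q$ a large prime, so that $\varphi(N)/N\to72/91=0.7912\ldots$. The two sides of (\ref{eq:crit}) have the following approximate limits.
\[
\begin{array}{c|ccc}
n & 2 & 3 & 4\\
\hline
\text{left} & 0.16230 & 0.06229 & 0.02429\\
\text{right} & 0.15650 & 0.06191 & 0.02449
\end{array}
\]
Thus the dimension counts in weights two and three detect no relation, while in weight four the kernel has dimension of order $N^{4}$.
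\end{example}

\begin{thebibliography}{99}

\bibitem{BLLS} N.~Bergeron, P.~Linnell, W.~L\"uck and R.~Sauer, \emph{On the growth of Betti numbers in $p$-adic analytic towers}, Groups Geom. Dyn. 8 (2014), 311--329.

\bibitem{B} F.~Brown, \emph{Depth-graded motivic multiple zeta values}, Compos. Math. 157 (2021), 529--572.

\bibitem{CE} F.~Calegari and M.~Emerton, \emph{Bounds for multiplicities of unitary representations of cohomological type in spaces of cusp forms}, Ann. of Math. 170 (2009), 1437--1446.

\bibitem{CF} P.~Cartier and D.~Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.

\bibitem{D} P.~Deligne, \emph{Le groupe fondamental unipotent motivique de $\mathbb{G}_{m}-\mu_{N}$, pour $N=2,3,4,6$ ou $8$}, Publ. Math. IH\'ES 112 (2010), 101--141.

\bibitem{DG} P.~Deligne and A.~B.~Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 1--56.

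\bibitem{EL} B.~Enriquez and P.~Lochak, \emph{Homology of depth-graded motivic Lie algebras and koszulity}, arXiv:1407.4060.

\bibitem{Fu} W.~Fu, \emph{Sharp bounds for multiplicities of Bianchi modular forms}, Ann. of Math. 200 (2024).

\bibitem{GKZ} H.~Gangl, M.~Kaneko and D.~Zagier, \emph{Double zeta values and modular forms}, in: Automorphic forms and zeta functions, World Scientific, 2006, 71--106.

\bibitem{G1} A.~B.~Goncharov, \emph{Multiple polylogarithms, cyclotomy and modular complexes}, Math. Res. Lett. 5 (1998), 497--516.

\bibitem{G2} A.~B.~Goncharov, \emph{The dihedral Lie algebras and Galois symmetries of $\pi_{1}^{(l)}(\mathbb{P}^{1}-(\{0,\infty\}\cup\mu_{N}))$}, Duke Math. J. 110 (2001), 397--487.

\bibitem{H1} M.~Hirose, \emph{Colored double zeta values and modular forms of general level}, arXiv preprint, 2022.

\bibitem{H2} M.~Hirose, \emph{Mixed Tate motives and cyclotomic multiple zeta values of level $2^{n}$ or $3^{n}$}, arXiv:2408.15975.

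\bibitem{K} I.~Kaplansky, \emph{The Weierstrass theorem in fields with valuations}, Proc. Amer. Math. Soc. 1 (1950), 356--357.

\bibitem{L} W.~L\"uck, \emph{Approximating $L^{2}$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. 4 (1994), 455--481.

\bibitem{M} S.~Marshall, \emph{Bounds for the multiplicities of cohomological automorphic forms on ${\rm GL}_{2}$}, Ann. of Math. 175 (2012), 1629--1651.

\bibitem{Zh} J.~Zhao, \emph{Multiple polylogarithm values at roots of unity}, arXiv:0810.1064.

\end{thebibliography}

\end{document}
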